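# Morse–Sard theorem and Luzin $N$-property below the continuity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $v:\mathbb R^n\to\mathbb R^d$ have $s$ derivatives in $L_p$, and let $E$ be a set of finite $\mathcal H^\tau$-measure on which $\operatorname{rank}\nabla v\le m$. How large can $v(E)$ be? Ferone, Korobkov and Roviello answered this for $sp\ge n$. We remove that restriction and find the optimal exponent for all values of the parameters. The behaviour changes at $sp=n-m$, not at $sp=n$.

In particular, the Morse–Sard theorem holds for all mappings of class $W^{n-d+1}_1$, and even $BV_{n-d+1}$. We also prove the corresponding results for level sets and determine when the points of nondifferentiability may be counted as critical.

## 1. Introduction

By the Morse–Sard theorem, the critical values of a $C^{n-d+1}$ mapping $v:\mathbb R^n\to\mathbb R^d$, $n\ge d$, form a null set. Whitney [Wh] showed that fewer derivatives do not suffice. The Luzin $N$-property asks that null sets have null images. Bates and Moreira [BM, Mo] joined the two questions for smooth mappings. This paper concerns the Sobolev version of their result.

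Throughout, $s\ge1$, $1\le p<\infty$, $m\in\{0,\dots,n-1\}$, and
$$\tau_*=n-(s-1)p .$$
We use three classes of mappings $\mathbb R^n\to\mathbb R^d$.

- For $p>1$, $\mathscr L^s_p$ consists of the Bessel potentials $G_s*g$ with $g\in L_p$. For integer $s$ it is the Sobolev space $W^s_p$.
- For $p>1$, $X^s_p$ consists of the potentials with $g$ in the Lorentz space $L_{p,1}$. For $p=1$ we take $s$ to be an integer and put $X^s_1=W^s_1$.
- $BV_k$ consists of the $v\in W^{k-1}_1$ for which $D^kv$ is a finite measure. For this class $s=k$ and $p=1$.

The value $v(x)$ is the approximate limit of $v$ at $x$ if this exists, and $0$ otherwise. Let $A_v$ be the set where $v$ is not approximately differentiable, and let $\nabla v(x)$ be the approximate differential at $x\notin A_v$. Put
$$Z_{v,m}=\{x\notin A_v:\operatorname{rank}\nabla v(x)\le m\},\qquad \widetilde Z_{v,m}=Z_{v,m}\cup A_v .$$
Thus $Z_{v,m}$ contains every classical $m$-critical point. We start from the following result.

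**Theorem A** (Ferone, Korobkov, Roviello [FKR1]). *Let $m<\tau\le n$. Suppose that $v\in\mathscr L^s_p$, $sp>n$, $\tau>\tau_*$, or that $v\in X^s_p$, $sp\ge n$, $\tau\ge\tau_*$. If $E\subset\widetilde Z_{v,m}$ and $\mathcal H^\tau(E)<\infty$, then $\mathcal H^\sigma(v(E))=0$ for $\sigma=m+\frac{p(\tau-m)}{\tau+sp-n}$.*

### 1.1. Morse–Sard–Luzin type theorems for arbitrary integrability

**Theorem 1.1.** *Let $m<\tau\le n$, $E\subset Z_{v,m}$ and $\mathcal H^\tau(E)<\infty$. Put*
$$\sigma=\begin{cases}\tau,&\tau\le\tau_*,\\[2pt] m+\dfrac{p(\tau-m)}{\tau+sp-n},&\tau>\tau_*,\ \ sp>n-m,\\[6pt] \tau_*,&\tau>\tau_*,\ \ sp\le n-m.\end{cases}$$

*(i) If $v\in X^s_p$, then $\mathcal H^\sigma(v(E))=0$.*

*(ii) If $v\in\mathscr L^s_p$, then $\mathcal H^\sigma(v(E))=0$ in the first two cases, and $\dim_H v(E)\le\sigma$ in the third.*

*(iii) Let $d\ge\sigma$. Then $\sigma$ cannot be lowered, and in the third case of (ii) one can have $\mathcal H^\sigma(v(E))>0$. This is so even if $v\in C^1$ and $\mathcal H^\tau(E)=0$.*

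For $\tau=n$, $m=d-1$ and $s=n-d+1$, the new threshold is $p=1$. So the classical theorem needs no extra integrability, and the top derivatives may even be measures.

**Theorem 1.2.** *Let $1\le k\le n-d+1$ and $v\in BV_{k,\rm loc}(\mathbb R^n,\mathbb R^d)$. Then*
$$\mathcal H^{n-d+1-k}\big(Z_{v,d-1}\cap v^{-1}(y)\big)=0\quad\text{for almost all }y\in\mathbb R^d .$$
*In particular, $v(Z_{v,d-1})$ is a null set if $v\in BV_{n-d+1,\rm loc}$.*

For $sp<n$ the set $A_v$ must be left out, since $v(A_v)$ can have positive measure (Theorem 1.6). For Lipschitz mappings nothing need be left out.

**Corollary 1.3.** *(i) Let $n\ge d$ and let $v\in W^{n-d+1}_{1,\rm loc}(\mathbb R^n,\mathbb R^d)$ be locally Lipschitz. Then for almost every $y$, the mapping $v$ has a surjective Fréchet differential at every point of $v^{-1}(y)$.*

*(ii) Let the components of $v:\mathbb R^{d+1}\to\mathbb R^d$ be differences of convex functions. Then the set of points where the Clarke Jacobian contains a matrix of rank less than $d$ has null image.*

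### 1.2. Some historical remarks

For $C^k$ mappings, Theorem 1.2 is due to Dubovitskiĭ [Du]. For the case $\tau=n$ of Theorem 1.1 in the smooth setting, see [Fe, 3.4.3].

The Sobolev theory began with $p>n$, in the work of De Pascale [DP]; see also Hajłasz and Zimmerman [HZ]. Pavlica and Zajíček [PZ] treated differences of convex functions in the plane. Bourgain, Korobkov and Kristensen [BKK1, BKK2] proved the Morse–Sard theorem for scalar functions in $W^n_1$ and $BV_n$. Vector-valued mappings with $sp\ge n$ are studied in [Al2, KK1, KK2, HKK, FKR1, FKR2, FKR3]. In [KK1, KK2] the case $sp=n$ is treated partly without the Lorentz condition.

For $sp<n$, the closest results we know are the following.

- The coarea formula of Malý, Swanson and Ziemer [MSZ] concerns $s=1$.
- The level set theorem of De Lellis, Chang and Mayboroda [DCM] concerns scalar functions with $s<1$.
- Azagra and García-Bravo [AG] obtain the Morse–Sard property by sorting points according to their order of approximate differentiability. They require order $i$ outside a set of dimension $i+d-2$, whereas $W^{n-d+1}_1$ only provides an exceptional set of dimension $i+d-1$.

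Our proofs borrow from these works. The combination of Yomdin's entropy bound with Choquet integrals comes from [BKK2], and the set function $\Phi$ from [HKK]. Sorting points by pointwise regularity is in the spirit of [AG]. The examples descend from those of Whitney, Ponomarev [Po] and Malý–Martio [MM]. The additional ingredients are a reduction to sets where $v$ is Lipschitz, a stopping argument at points of infinite density, and an anisotropic change of variables that removes the singular part of $D^kv$.

### 1.3. Dubovitskiĭ–Fubini type properties

For $\mu\ge0$ and $q>0$, call a set $E$ **$(\mu,q)$-negligible** if
$$\mathcal H^\mu(E\cap v^{-1}(y))=0\quad\text{for $\mathcal H^q$-almost all }y\in\mathbb R^d .$$
Here and below $\mathcal H^t$ is the counting measure for $t\le0$. So $(0,q)$-negligibility means $\mathcal H^q(v(E))=0$. For $m<\tau\le n$ and $q>m$, put
$$\mu_*=\tau-q-\min\Big\{1,\frac{q-m}p\Big\}\,(\tau-\tau_*)_+ .$$
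By the **limiting case** we mean $\tau>\tau_*$, $q\ge m+p$ and $\mu=\mu_*=\tau_*-q$.

**Theorem 1.4.** *Let $m<\tau\le n$, $q>m$ and $\mu\ge\max(0,\mu_*)$. Every $E\subset Z_{v,m}$ with $\mathcal H^\tau(E)<\infty$ is $(\mu,q)$-negligible in each of the following situations:*

*(i) $v\in\mathscr L^s_p$, outside the limiting case;*

*(ii) $v\in X^s_p$;*

*(iii) $v\in BV_k$ and $\tau=n$.*

**Theorem 1.5.** *Let $\mu\ge0$ and $q>0$.*

*(i) Let $v\in\mathscr L^s_p$. Then $\mathcal H^t(A_v)=0$ for all $t>\tau_*$. If $sp>n-\mu$ and $\mu+q>\tau_*$, then every set of this size is $(\mu,q)$-negligible.*

*(ii) Let $v\in X^s_p$. Then $\mathcal H^{\tau_*}(A_v)=0$. If $sp\ge n-\mu$ and $\mu+q\ge\tau_*$, then every $\mathcal H^{\tau_*}$-null set is $(\mu,q)$-negligible.*

Consequently $Z_{v,m}$ may be replaced by $\widetilde Z_{v,m}$ in Theorem 1.4(i) when $\tau>\tau_*$ and $sp>n-\mu$. The same holds in Theorem 1.4(ii) when $\tau\ge\tau_*$ and $sp\ge n-\mu$. This contains Theorem A and its Fubini type extensions in [FKR1]. The bad set in [FKR1] is somewhat larger than $A_v$, but it has the same size, so Theorem 1.5 covers it.

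**Theorem 1.6** (sharpness). *In (i) and (ii), let $m<\tau\le n$ and $m<q\le d$.*

*(i) If $0\le\mu<\mu_*$, there are $v\in C^1\cap X^s_p$ and an $\mathcal H^\tau$-null set $E\subset Z_{v,m}$ that is not $(\mu,q)$-negligible.*

*(ii) In the limiting case with $p>1$ and $\mu\ge0$, such an example exists with $v\in C^1\cap\mathscr L^s_p$, provided that $\mu=0$ or $\lceil q\rceil-q<(s-1)p$.*

*(iii) Let $\mu\ge0$. If $sp<n-\mu$, there are a continuous $v\in X^s_p$ and a set $E\subset A_v$ with $\dim_HE\le\mu$ that is not $(\mu,d)$-negligible. If $sp=n-\mu$ and $p>1$, such an example exists with $v\in\mathscr L^s_p$.*

The proviso in (ii) is automatic if $s\ge1+1/p$ or if $q$ is an integer. When it fails, we do not decide whether the limiting case holds in $\mathscr L^s_p$.

The number $\sigma$ in Theorem 1.1 is the zero of the decreasing function $q\mapsto\mu_*$. So Theorem 1.1 is the case $\mu=0$ of Theorems 1.4 and 1.6. Theorem 1.2 follows, after multiplication by a cutoff, from Theorem 1.4(iii) with $q=d=m+1$.

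## 2. Preliminaries

We write $|S|$ for Lebesgue measure, $\langle f\rangle_S$ for the mean value, and $\ell(Q)$ for the side of a cube. Further, $\mathcal M$ is the Hardy–Littlewood maximal operator, $I_\beta h=|\cdot|^{\beta-n}*h$, and $\mathcal H^t_\infty$ is the Hausdorff content. Choquet integrals are defined by
$$\int H\,d\mathcal H^t_\infty=\int_0^\infty\mathcal H^t_\infty(\{H>\lambda\})\,d\lambda .$$
We use $\|h\|_{p,1}=\int_0^\infty|\{|h|>\lambda\}|^{1/p}d\lambda$. For $p>1$, $\mathcal M$ is bounded on $L_{p,1}$. By Minkowski's inequality,
$$\sum_i\|1_{Q_i}h\|_{p,1}^p\le\|1_{\bigcup Q_i}h\|_{p,1}^p\quad\text{for nonoverlapping }Q_i. \tag{2.1}$$

For a finite measure $\nu$ put $\Theta^t(x)=\limsup_{r\to0}r^{-t}\nu(B(x,r))$. For $t,a>0$ and open $U$, the $5r$-covering lemma gives
$$\mathcal H^t(\{x\in U:\Theta^t(x)>a\})\le Ca^{-1}\nu(U). \tag{2.2}$$

For $w\in W^1_{1,\rm loc}$, the Poincaré inequality and telescoping give $\langle|w-w(x)|\rangle_{B(x,r)}\le Cr\,\mathcal M\nabla w(x)$. Hence
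$$\text{on }\{\mathcal M\nabla w\le\lambda\}:\quad w\text{ is $C\lambda$-Lipschitz, and }\|\nabla w\|\le C\lambda\text{ off }A_w. \tag{2.3}$$

### 2.1. A Fubini type lemma

Given $v$, $\mu\ge0$ and $q>0$, let
$$\Phi(E)=\inf\sum_ja_j^\mu b_j^q .$$
The infimum is over countable families of products of open balls $B(x_j,a_j)\times B(y_j,b_j)$ covering the graph of $v|_E$. The function $\Phi$ is countably subadditive. The next lemma is a version of [HKK, Theorem 5.3] without continuity.

**Lemma 2.1.** *If $\Phi(E)=0$, then $E$ is $(\mu,q)$-negligible.*

*Proof.* Take a cover with sum less than $\varepsilon$, and let $0<\lambda<1$. The set $O=\{\sum_j a_j^\mu1_{B(y_j,b_j)}>\lambda\}$ is open. Every measure $\zeta$ with $\zeta(B(y,r))\le r^q$ for all balls satisfies $\zeta(O)\le\varepsilon/\lambda$. By Frostman's lemma [Ma, 8.8], $\mathcal H^q_\infty(O)\le C\varepsilon/\lambda$.

For $y\notin O$, the set $E\cap v^{-1}(y)$ has $\mathcal H^\mu_\infty$-content at most $2^\mu\lambda$, and it is empty if $\mu=0$. Let $\varepsilon\to0$, and then $\lambda\to0$. ∎

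Directly from the definition,
$$\Phi(F)=0\quad\text{if $v|_F$ is $\gamma$-Hölder and }\mathcal H^{\mu+\gamma q}(F)=0 . \tag{2.4}$$
Splitting $F$ into sets where $v$ is bounded shows also that $\Phi(F)=0$ whenever $\mathcal H^\mu(F)=0$.

### 2.2. Four known theorems

**Theorem 2.2** (Yomdin [Yo]; in this form in [FKR2]). *Let $m<d$, let $P:\mathbb R^n\to\mathbb R^d$ be a polynomial of degree at most $k$, let $Q$ be a cube of side $r$, and let $0<\lambda<1$. Consider the points of $Q$ where $\|\nabla P\|\le1+\lambda$ and at most $m$ singular values of $\nabla P$ exceed $\lambda$. Their image is covered by $C(n,d,k)\lambda^{-m}$ balls of radius $\lambda r$.*

**Theorem 2.3** (Korobkov–Kristensen [KK2]). *If $p>1$ and $0<\beta p<n$, then*
$$\int(\mathcal MI_\beta h)^p\,d\mathcal H^{n-\beta p}_\infty\le C\|h\|_{p,1}^p .$$

For $h\ge0$ we have $I_\beta h\le\mathcal MI_\beta h$ everywhere, by lower semicontinuity.

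**Theorem 2.4** (Adams [Ad]). *If $l\ge0$, $0<k-l<n$ and $w\in W^k_1$, then*
$$\int\mathcal M\nabla^lw\,d\mathcal H^{n-k+l}_\infty\le C\|\nabla^kw\|_{L_1}.$$

By density of smooth functions, $\mathcal H^{n-k+l}$-almost every point is then a Lebesgue point of $\nabla^lw$.

The inequality extends to $w\in BV_k$, with $|D^kw|(\mathbb R^n)$ on the right. Indeed, each compact subset of the open set $\{\mathcal M\nabla^lw>\lambda\}$ lies in the corresponding set for all sufficiently fine mollifications of $w$. By Frostman's lemma, the content of an open set is comparable to the supremum of the contents of its compact subsets. Now apply Fatou's lemma.

**Theorem 2.5** (Alberti [Al1, Theorem 4.13]). *Let $v\in BV_k$ and $D^kv=\Xi\,|D^kv|$. At $|D^kv|$-almost every point of any Lebesgue null set, $\Xi=a\otimes e\otimes\dots\otimes e$ with $a\in\mathbb R^d$ and a unit vector $e\in\mathbb R^n$.*

### 2.3. Approximation by polynomials

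Let $k=\lfloor s\rfloor$, and let $P_{x,r}$ minimize $\langle|v-P|\rangle_{B(x,r)}$ among polynomials of degree at most $k$. Denote the minimum by $\omega(x,r)$, and put
$$\Omega(x,r)=\int_0^r\omega(x,\rho)\frac{d\rho}\rho,\qquad \Lambda(x,r)=\int_0^r\omega(x,\rho)\frac{d\rho}{\rho^2}.$$
Note that $\Omega\le r\Lambda$. Also $\omega(x,r)\le(R/r)^n\omega(y,R)$ when $B(x,r)\subset B(y,R)$, so $\omega(x,r)\le C\Omega(x,2r)$.

**Lemma 2.6.** *(a) $|v(x)-P_{x,r}(x)|\le C\Omega(x,2r)$.*

*(b) If $\Lambda(x,2r)<\infty$, then $x\notin A_v$ and $\|\nabla v(x)-\nabla P_{x,r}(x)\|\le C\Lambda(x,2r)$.*

*(c) If $0<\gamma<1$ and $\omega(x,\rho)=O(\rho^\gamma)$ as $\rho\to0$, then $\langle|v-v(x)|\rangle_{B(x,\rho)}=O(\rho^\gamma)$.*

*Proof.* Put $r_j=2^{-j}r$, $B_j=B(x,r_j)$, $P_j=P_{x,r_j}$ and $\omega_j=\omega(x,r_j)$. Then $\sum\omega_j\le C\Omega(x,2r)$ and $\sum\omega_j/r_j\le C\Lambda(x,2r)$. By equivalence of norms on polynomials,
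$$\sup_{B_j}|\nabla^l(P_{j+1}-P_j)|\le Cr_j^{-l}\omega_j,\qquad l=0,1,2 .$$
If $\Omega(x,2r)<\infty$, then $b=\lim P_j(x)$ exists, $|b-P_0(x)|\le C\Omega(x,2r)$, and
$$\langle|v-b|\rangle_{B_j}\le C\sum_{i\ge j}\omega_i+C\sum_{i<j}2^{i-j}\omega_i+O(r_j)\to0 .$$
Hence $b=v(x)$, and (a) and (c) follow. In (b), $L=\lim\nabla P_j(x)$ exists, $\|L-\nabla P_0(x)\|\le C\Lambda(x,2r)$, and
$$r_j^{-1}\langle|v-b-L(\cdot-x)|\rangle_{B_j}\le C\sum_{i\ge j}\frac{\omega_i}{r_i}+C\sum_{i<j}2^{i-j}\frac{\omega_i}{r_i}+O(r_j)\to0 .\qquad∎$$

**Lemma 2.7.** *For $v$ in any of the three classes there is a finite measure $\nu$, absolutely continuous except possibly for $BV_k$, such that*
$$\big(\omega(x,r)/r\big)^p\le r^{-\tau_*}\nu(B(x,r))\quad\text{for all }x,r. \tag{2.5}$$
*Moreover,*
$$\omega(x,r)=o(r^s)\quad\text{as }r\to0,\text{ for almost all }x. \tag{2.6}$$
*If $v=G_s*g$ and $x$ lies in a cube $Q$ of diameter $D$, then*
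$$\Omega(x,4D)\le CI_s(1_Q\mathcal Mg)(x),\qquad\Lambda(x,4D)\le CI_{s-1}(1_Q\mathcal Mg)(x), \tag{2.7}$$
*for $s<n$ and for $1<s<n+1$ respectively.*

*Proof.* Let $v\in BV_k$. For any constant symmetric tensor $\Xi_0$, subtracting a polynomial of degree $k$ and applying the Poincaré inequality gives
$$\omega(x,r)\le Cr^{k-n}|D^kv-\Xi_0\,dy|(B(x,r)).$$
The choice $\Xi_0=0$ gives (2.5) with $\nu=C|D^kv|$. Choosing for $\Xi_0$ the density of $D^kv$ at $x$ gives (2.6).

Let $v=G_s*g=c\int_0^\infty u^{s/2}e^{-u}\,W_u*g\,\frac{du}u$, where $W_u$ is the heat kernel. For $u<r^2$ use $\langle|W_u*g|\rangle_{B(x,r)}\le\mathcal Mg(x)$. For $u\ge r^2$ use Taylor's formula and the bound $|\nabla^{k+1}W_u*g|\le Cu^{-(k+1)/2}\mathcal Mg(x)$ on $B(x,r)$. Since $k+1>s$, integration in $u$ gives $\omega(x,r)\le Cr^s\mathcal Mg(x)$. Comparing with balls of twice the radius, we obtain
$$\omega(x,r)\le Cr^s\inf_{B(x,r)}\mathcal Mg .$$
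This gives (2.5) with $d\nu=C(\mathcal Mg)^pdx$. Bounding the infimum by the mean over $B(x,r)\cap Q$ and applying Fubini's theorem gives (2.7). Finally, for $g_0\in C_c^\infty$ the mapping $G_s*g_0$ is smooth, so $\limsup_{r\to0}r^{-s}\omega(x,r)\le C\mathcal M(g-g_0)(x)$. Density yields (2.6). ∎

## 3. Estimates of the critical values on small sets

In this section $\mu\ge0$, $m<q\le d$ and $t=\mu+q$. The constants do not depend on $v$. The first lemma is standard; compare [Fe, 3.1.8].

**Lemma 3.1.** *Let $\mathcal A$ be a set of matrices and $\varepsilon>0$. The set $\{x\notin A_v:\nabla v(x)\in\mathcal A\}$ is covered by countably many disjoint bounded Borel sets $S_i$ such that $v-L_i$ is $\varepsilon$-Lipschitz on $S_i$ for some $L_i\in\mathcal A$.*

*Proof.* Let $L$ run over a countable dense subset of $\mathcal A$. Let $S(L,j)$ be the set of $x$ such that, for all rational $r\le1/j$,
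$$|\{y\in B(x,r):|v(y)-v(x)-L(y-x)|>\varepsilon r/4\}|\le2^{-n-2}|B(x,r)| .$$
These Borel sets cover the given set. If $x,x'\in S(L,j)$ and $|x-x'|\le r\le\min(2|x-x'|,1/j)$, then some $y\in B(x,r)\cap B(x',r)$ is exceptional for neither point. So $v-L$ is $\varepsilon$-Lipschitz on subsets of $S(L,j)$ of diameter less than $1/j$. Subdivide the sets and make them disjoint. ∎

Call a bounded set $F\subset Z_{v,m}$ **tame** if $v|_F$ is $1$-Lipschitz and $\|\nabla v\|\le1$ on $F$. By Lemma 3.1, $Z_{v,m}$ is a countable union of sets, each tame for some positive multiple of $v$.

**Lemma 3.2.** *If $E$ is tame and $\mathcal H^t(E)<\infty$, then $\Phi(E)=0$.*

*Proof.* Apply Lemma 3.1 to the matrices of rank at most $m$ and norm at most $1$, with $\varepsilon<1$. If $F\subset S_i$ has diameter at most $r$, then $v(F)$ lies within $\varepsilon r$ of an $m$-dimensional disc of radius $r$. It is therefore covered by $C\varepsilon^{-m}$ balls of radius $\varepsilon r$, and $\Phi(F)\le C\varepsilon^{q-m}r^t$. Hence
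$$\Phi(E)\le C\varepsilon^{q-m}\sum_i\mathcal H^t(E\cap S_i)\le C\varepsilon^{q-m}\mathcal H^t(E).$$
Let $\varepsilon\to0$. ∎

**Lemma 3.3.** *Let $F$ be tame, $\operatorname{diam}F\le r$ and $\lambda>0$. Then*
$$\Phi(F)\le Cr^t\min(1,\lambda)^{q-m}$$
*under either of the following conditions:*

*(a) $|v-P|\le\lambda r$ and $\|\nabla v-\nabla P\|\le\lambda$ on $F$, for some polynomial $P$ of degree at most $k$;*

*(b) $\Lambda(x,4r)\le\lambda$ for all $x\in F$.*

*Proof.* (a) For $\lambda\ge1$ use the Lipschitz bound. For $\lambda<1$, the singular values of $\nabla P$ on $F$ differ from those of $\nabla v$ by at most $\lambda$. By Theorem 2.2, $v(F)$ is covered by $C\lambda^{-m}$ balls of radius $C\lambda r$.

(b) Fix $x_0\in F$ and put $P=P_{x_0,2r}$. For $x\in F$,
$$\langle|P-P_{x,r}|\rangle_{B(x,r)}\le2^n\omega(x_0,2r)+\omega(x,r)\le C\lambda r .$$
By equivalence of norms and Lemma 2.6, condition (a) holds with $C\lambda$ in place of $\lambda$. ∎

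In the next two lemmas we assume that
$$\delta:=\tau-\tau_*>0,\qquad t=\tau-\theta\delta,\qquad0<\theta\le\min\{1,(q-m)/p\}. \tag{3.1}$$
Then Lemma 3.3(b) gives, for tame $F$ with $\operatorname{diam}F\le r$,
$$\Lambda(\cdot,4r)^p\le a\,r^\delta\ \text{ on }F\quad\Longrightarrow\quad\Phi(F)\le Ca^\theta r^\tau. \tag{3.2}$$
Put $\kappa(x)=\limsup_{r\to0}r^{-\delta}\Lambda(x,r)^p$.

**Lemma 3.4.** *Let $E$ be tame with $\mathcal H^\tau(E)<\infty$. If $\kappa<\infty$ on $E$ and $\kappa=0$ at $\mathcal H^\tau$-almost every point of $E$, then $\Phi(E)=0$.*

*Proof.* Fix $a>0$. The sets $S_j=\{x:\Lambda(x,r)^p\le ar^\delta\text{ for all }r\le1/j\}$ are closed, increasing, and cover $\{\kappa<a\}$. Apply (3.2) to fine covers of the sets $E'\cap(S_j\setminus S_{j-1})$ and sum over $j$. This gives
$$\Phi(E')\le Ca^\theta\mathcal H^\tau(E')\quad\text{for every }E'\subset E\cap\{\kappa<a\}.$$
For $E\cap\{\kappa=0\}$, let $a\to0$. The rest of $E$ is the union of the $\mathcal H^\tau$-null sets $E\cap\{0<\kappa<a\}$, $a\in\mathbb N$. ∎

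**Lemma 3.5.** *Assume (2.5) and $\theta<1$. If $E$ is tame, and $\Theta^t\le1$ and $\Theta^\tau=\infty$ on $E$, then $\Phi(E)=0$.*

*Proof.* For $x\in E$ and $i\in\mathbb N$ put
$$r_i=r_i(x)=\sup\{r>0:\nu(B(x,r))>2^ir^\tau\},\qquad b_i=2^ir_i^\delta .$$
The $r_i$ are positive and nonincreasing, and
$$2^ir_i^\tau\le\nu(B(x,r_i))\le\nu(\mathbb R^n).$$
So $r_i\to0$. Since $\Theta^t(x)\le1$, we have $2^ir_i^\tau\le2r_i^t$ for large $i$. As $\tau-t=\theta\delta$, this gives
$$b_i\le C2^{-2\eta i},\qquad\eta=\frac{1-\theta}{2\theta}>0 .$$
Thus $2^{\eta i}b_i\to0$, and there are infinitely many $i$ such that
$$b_j\le2^{-\eta(j-i)}b_i\quad\text{for all }j\ge i. \tag{3.3}$$

Let $E_i$ be the set of $x\in E$ satisfying (3.3). By (2.5), $\omega(x,\rho)/\rho\le(2^j\rho^\delta)^{1/p}$ whenever $\rho>r_j$. Split the integral defining $\Lambda$ at the points $r_j$, $j\ge i$. For $x\in E_i$ and $r\ge r_i(x)$ we get
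$$\Lambda(x,r)\le C(2^ir^\delta)^{1/p}+C\sum_{j\ge i}b_j^{1/p}\le C(2^ir^\delta)^{1/p}. \tag{3.4}$$

From the balls $B(x,r_i(x))$, $x\in E_i$, select disjoint balls $B_l$ of radii $\rho_l$ such that each ball of the family meets some $B_l$ with $2\rho_l\ge r_i(x)$. The points $x$ assigned to $B_l$ form a set $F_l\subset3B_l$. By (3.4) and (3.2),
$$\Phi(F_l)\le C2^{i\theta}\rho_l^\tau\le C2^{-i(1-\theta)}\nu(B_l).$$
Therefore $\Phi(E_i)\le C2^{-i(1-\theta)}\nu(\mathbb R^n)$. Since $E\subset\bigcup_{i\ge i_0}E_i$ for every $i_0$, we obtain $\Phi(E)=0$. ∎

## 4. Proofs of the main results

### 4.1. Proof of Theorem 1.4 outside the limiting case

We may assume that $q\le d$ and that $E$ is tame. By Lemma 2.1 it suffices to show that $\Phi(E)=0$. Put $t=\mu+q$. If $t\ge\tau$, apply Lemma 3.2.

If $t<\tau$, the inequality $\mu\ge\mu_*$ says exactly that (3.1) holds for some $\theta$. The limiting case is $\theta=1$. Suppose now that $\theta<1$, and split $E$ into three parts.

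- The set $E\cap\{\Theta^t>1\}$ has finite $\mathcal H^t$-measure by (2.2). Lemma 3.2 applies.
- The set $E\cap\{\Theta^t\le1,\ \Theta^\tau=\infty\}$ is covered by Lemma 3.5.
- On $E\cap\{\Theta^\tau<\infty\}$ we have $\kappa\le C\Theta^\tau<\infty$ by (2.5).

For the third part, Lemma 3.4 applies once we know that $\kappa=0$ holds $\mathcal H^\tau$-almost everywhere on $E$. If $\tau=n$, then $\delta=(s-1)p$ and this follows from (2.6). If $\tau<n$, then $|E|=0$ and $\nu$ is absolutely continuous. So $E$ has neighbourhoods of arbitrarily small $\nu$-measure, and (2.2) gives $\Theta^\tau=0$ at $\mathcal H^\tau$-almost every point of $E$. ∎

### 4.2. Proof of Theorem 1.4 in the limiting case

Now $0<t=\tau_*<n$ and $q-m\ge p$. Lemma 3.4 with $\tau=n$ and $\theta=1$ disposes of the points satisfying (2.6). So we may assume that $E$ is tame and $|E|=0$.

Let $U\supset E$ be an open set of finite measure. Take a Whitney decomposition of $U$ into cubes $Q$ whose doubles lie in $U$ and have bounded overlap. For each $Q$ we shall find a function $H$ with finite Choquet integral such that
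$$\Phi(F)\le Cr^t\lambda^p\quad\text{if }F\subset E\cap Q\cap\{H\le\lambda\},\ \ \operatorname{diam}F\le r\le\operatorname{diam}Q. \tag{4.1}$$
This implies
$$\Phi(E\cap Q)\le C\sum_{j\in\mathbb Z}2^{jp}\mathcal H^t_\infty(\{H>2^j\})\le C\int H^p\,d\mathcal H^t_\infty. \tag{4.2}$$
Indeed, cover each set $\{2^j<H\le2^{j+1}\}$ almost optimally and apply (4.1). The set $\{H=0\}$ contributes nothing, by (4.1). The set $\{H=\infty\}$ is $\mathcal H^t$-null and contributes nothing, by (2.4).

**The case $p>1$.** Take $H=I_{s-1}(1_Q\mathcal Mg)$. Then (4.1) follows from (2.7) and Lemma 3.3(b). By (4.2), Theorem 2.3 and (2.1),
$$\Phi(E)\le C\|1_U\mathcal Mg\|_{p,1}^p .$$
The right side tends to $0$ as $|U|\to0$.

**The case $v\in BV_k$, which includes $W^k_1$.** Here $2\le k\le n$. Let $\varphi$ be a standard cutoff, equal to $1$ near $Q$ and supported in $2Q$. By the Poincaré inequality there is a polynomial $P$ of degree less than $k$ such that $w=\varphi(v-P)$ satisfies
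$$|D^kw|(\mathbb R^n)\le C|D^kv|(2Q).$$
Take $H=\mathcal M\nabla w$. If $F$ is as in (4.1) and $x_0\in F$, then (2.3) shows that Lemma 3.3(a) applies to $P+w(x_0)$, with $C\lambda$ in place of $\lambda$. This proves (4.1).

Theorem 2.4 now gives $\Phi(E)\le C|D^kv|(U)$. By outer regularity,
$$\Phi(E)\le C|D^kv|(S)\quad\text{for every tame $E$ and every Borel null set }S\supset E, \tag{4.3}$$
with $C$ independent of $v$. This finishes the proof for $W^k_1$.

To remove the singular part, we apply (4.3) in other coordinates. Let $T$ be an invertible matrix with $\|T\|\le1$. Then $T^{-1}E$ is tame for $v\circ T$. Since $T$ maps each ball into a ball of the same radius, $\Phi_v(E)\le\Phi_{v\circ T}(T^{-1}E)$. Writing $T^*\Xi=\Xi[T\,\cdot,\dots,T\,\cdot]$, we obtain
$$\Phi(E)\le C|D^k(v\circ T)|(T^{-1}S)=C\int_S\frac{|T^*\Xi|}{|\det T|}\,d|D^kv|. \tag{4.4}$$

Suppose $\Xi=a\otimes e\otimes\dots\otimes e$. Let $T$ multiply $e$ by $h\in(0,1)$ and fix $e^\perp$. Then the integrand equals $h^{k-1}$, which is arbitrarily small because $k\ge2$.

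Fix a countable dense family $\{T_i\}_{i\ge1}$ of admissible matrices, and let $\varepsilon>0$. By Theorem 2.5, $S$ splits into Borel sets $S_0,S_1,\dots$ with $|D^kv|(S_0)=0$ and $|T_i^*\Xi|\le\varepsilon|\det T_i|$ on $S_i$ for $i\ge1$. Apply (4.3) to $E\cap S_0$, and (4.4) with $T_i$ to $E\cap S_i$. Summing gives $\Phi(E)\le C\varepsilon|D^kv|(S)$. Hence $\Phi(E)=0$. ∎

### 4.3. Proof of Theorem 1.5

**(i)** If $t>\tau_*$ and $\Theta^t(x)<\infty$, then $x\notin A_v$ by (2.5) and Lemma 2.6(b). So $\mathcal H^t(A_v)=0$ by (2.2). (For $t\le0$, $\Theta^t$ is finite everywhere.)

Let $A$ be $\mathcal H^t$-null for all $t>\tau_*$. Put
$$t(\gamma)=n-sp+\gamma p,\qquad Y_\gamma=\{\Theta^{t(\gamma)}<\infty\}.$$
The complement of $Y_\gamma$ is $\mathcal H^{t(\gamma)}$-null. For $0<\gamma<1$, (2.5) and Lemma 2.6(c) show that $Y_\gamma$ is a countable union of sets on which $v$ is $\gamma$-Hölder.

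The affine function $\mu+\gamma q-t(\gamma)$ is positive at $\gamma=0$ and at $\gamma=1$. Choose an integer $J\ge2$ such that
$$\mu+\gamma q>t(\gamma+1/J)\quad\text{for all }\gamma\in[0,1].$$
Then $A\setminus Y_{1/J}$ is $\mathcal H^\mu$-null. By (2.4), $\Phi$ vanishes on $Y_{j/J}\setminus Y_{(j+1)/J}$ for $1\le j\le J-2$. It also vanishes on $A\cap Y_{1-1/J}$, because $t(1)=\tau_*$. These sets cover $A$.

**(ii)** If $\tau_*\le0$, then $v\in C^1$ and there is nothing to prove. Let $t=\tau_*>0$. The equality $\mathcal H^t(A_v)=0$ is classical for $s=1$. For $s>1$ and $p>1$, it follows from (2.7), Theorem 2.3 and Lemma 2.6(b). For $s>1$ and $p=1$, it follows from the remark after Theorem 2.4, since $v$ is approximately differentiable at Lebesgue points of $\nabla v$.

Let $\mathcal H^t(A)=0$. Negligibility is preserved when $\mu$ or $q$ increases, so we may assume that $\mu+q=t$ and $q\le p$. For $sp\ge n$, the $(t-q,q)$-negligibility of $\mathcal H^t$-null sets is proved in [FKR3]; see [FKR1, Corollary 1.1]. So assume that $t_0:=n-sp>0$.

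By (2.3) and (2.4), it suffices to treat the set $A'=\{\mathcal M\nabla v=\infty\}$. The open sets $O_\lambda=\{\mathcal M\nabla v>\lambda\}$ satisfy
$$\lambda^p\mathcal H^t_\infty(O_\lambda)\to0\quad\text{as }\lambda\to\infty .$$
For $s>1$ this follows from Theorem 2.4, or from Theorem 2.3 and the bound $|\nabla v|\le CI_{s-1}|g|$. For $s=1$ it follows from the weak type inequality for $\mathcal M$.

Cover $O_\lambda$ by disjoint half-open dyadic cubes with $\sum\ell(Q)^t=o(\lambda^{-p})$. Add the maximal dyadic cubes contained in $O_\lambda$, and keep only the maximal members of the enlarged family. The sum does not increase, because $t\le n$. Now the parent of each $Q$ meets the complement of $O_\lambda$, so $\langle|\nabla v|\rangle_Q\le C\lambda$.

Fix one such $Q$ and put $\ell=\ell(Q)$ and $c=\langle v\rangle_Q$. Then $\langle|v-c|\rangle_Q\le C\lambda\ell$. Write $\|Q\|$ for $\|1_Q\mathcal Mg\|_{p,1}$ if $p>1$, and for $\|\nabla^kv\|_{L_1(Q)}$ if $p=1$. We claim that there is a function $H$ with
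$$|v-c|\le C(\lambda\ell+H)\ \ \mathcal H^{t_0}\text{-a.e. on }Q,\qquad\int H^p\,d\mathcal H^{t_0}_\infty\le C\|Q\|^p. \tag{4.5}$$
For any polynomial $P$ of degree at most $k$ and any $x\in Q$,
$$|v(x)-c|\le|v(x)-P(x)|+C\langle|v-P|\rangle_Q+C\lambda\ell .$$
If $p>1$, take $P=P_{x,2\operatorname{diam}Q}$ and $H=I_s(1_Q\mathcal Mg)$. Then (4.5) follows from Lemma 2.6(a), (2.7) and Theorem 2.3. If $p=1$, choose $P$ so that $(v-P)|_Q$ extends to $w\in W^k_1(\mathbb R^n)$ with $\|\nabla^kw\|_{L_1}\le C\|Q\|$, and take $H=\mathcal Mw$. Then the first inequality holds at Lebesgue points of $v$, and Theorem 2.4 gives (4.5).

Let $\lambda\ge1$. Sets of $\mathcal H^{t_0}$-measure zero contribute nothing to $\Phi(Q)$, since $\mu\ge t_0$. The set $Q\cap\{H\le\lambda\ell\}$ contributes at most $C\ell^\mu(\lambda\ell)^q\le C\lambda^p\ell^t$.

For $2^{j+1}>\lambda\ell$, a subset of $Q\cap\{2^j<H\le2^{j+1}\}$ of diameter $r$ contributes at most
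$$Cr^\mu2^{jq}=Cr^{t_0}r^{p-q}2^{jq}\le Cr^{t_0}2^{jp}.$$
Thus $\Phi(Q)\le C\lambda^p\ell^t+C\|Q\|^p$. Sum over $Q$, using (2.1), and let $\lambda\to\infty$. Since $|\bigcup Q|\to0$, we get $\Phi(A')=0$. ∎

### 4.4. Proof of Corollary 1.3

(i) Here $\tau_*=d$, so $\mathcal H^d(A_v)=0$ and $|v(A_v)|=0$. A Lipschitz mapping is differentiable wherever it is approximately differentiable. Apply Theorem 1.2.

(ii) We have $v\in BV_{2,\rm loc}$. Where all the convex functions involved are differentiable, the Clarke Jacobian is $\{\nabla v\}$, and Theorem 1.2 applies. The remaining points lie on countably many images of Lipschitz maps $\psi:\mathbb R^d\to\mathbb R^{d+1}$ [Za].

Let $f$ be one of the convex functions. At almost every $z$, both $\psi$ and $f\circ\psi$ are differentiable. There, every subgradient $\xi$ of $f$ at $\psi(z)$ satisfies $\xi\nabla\psi(z)=\nabla(f\circ\psi)(z)$. The rows of any matrix $L$ in the Clarke Jacobian at $\psi(z)$ are differences of such subgradients. Hence $L\nabla\psi(z)=\nabla(v\circ\psi)(z)$, and $\det\nabla(v\circ\psi)(z)=0$ if $\operatorname{rank}L<d$. The area formula for $v\circ\psi$ completes the proof. ∎

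## 5. Counterexamples

This section proves Theorem 1.6. Primes denote subtraction of $m$: thus $n'=n-m$, $q'=q-m$, and so on.

### 5.1. The common construction

Let $\rho$ be small, $r_0=1$ and $\rho/2\le r_j/r_{j-1}\le\rho$. Let $D_j\subset[0,\frac12]^{n'}$ be finite sets that are $8\rho$-separated in the maximum norm. Such sets can have $(16\rho)^{-n'}$ points. For $\alpha=(\xi_1,\dots,\xi_j)\in D_1\times\dots\times D_j$ put
$$x_\alpha=\sum_{i\le j}r_{i-1}\xi_i,\qquad Q_\alpha=x_\alpha+[-r_j,r_j]^{n'} .$$
The doubles of the cubes of one generation are disjoint and lie inside their parents. So all the sets $2Q_\alpha\setminus Q_\alpha$ are disjoint. Let $N_j$ be the number of cubes of generation $j$, and let $K=\{\sum_jr_{j-1}\xi_j:\xi_j\in D_j\}$ be the limit set.

Fix a smooth $\varphi$ equal to $1$ on $[-1,1]^{n'}$ and supported in $(-2,2)^{n'}$. Given affine maps $L_\alpha:\mathbb R^{n'}\to\mathbb R^{d'}$ with $|L_\alpha|\le h_j$ on $2Q_\alpha$, put
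$$u_\alpha(x)=\varphi\big((x-x_\alpha)/r_j\big)L_\alpha(x),\qquad u=\sum_\alpha u_\alpha .$$
If $\sum h_j<\infty$, then $u$ is continuous. If $\sum h_j/r_j<\infty$, then $u\in C^1$.

**Lemma 5.1.** *If $\sum_jN_jr_j^{n'-sp}h_j^p<\infty$, then $u\in\mathscr L^s_p$ for $p>1$, and $u\in W^s_1$ for $p=1$.*

*Proof.* For $p=1$ use the triangle inequality. For $p>1$, consider the linear operator $(c_\alpha)\mapsto\sum c_\alpha u_\alpha/h_j$. Duality and the maximal theorem give
$$\Big\|\sum|c_\alpha|1_{2Q_\alpha}\Big\|_{L_p}\le C\Big\|\sum|c_\alpha|1_{2Q_\alpha\setminus Q_\alpha}\Big\|_{L_p}.$$
So the operator maps $\ell^p$ with weights $r_j^{n'}$ into $L_p$. For an integer $l>\max(s,2)$, the derivatives $\nabla^lu_\alpha$ live on the disjoint sets $2Q_\alpha\setminus Q_\alpha$. So it maps $\ell^p$ with weights $r_j^{n'-lp}$ into $W^l_p$. Apply complex interpolation. ∎

If the series converges for all exponents near $p>1$, then $u\in X^s_p$. This is because $L_{p_0}\cap L_{p_1}\subset L_{p,1}$ for $p_0<p<p_1$.

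We shall take $f=u$, or $u$ plus a linear map, and put
$$v(z,x)=\chi(z,x)\,(z,f(x)),\qquad(z,x)\in\mathbb R^m\times\mathbb R^{n'},\qquad E=[0,1]^m\times K .$$
Here $\chi\in C_c^\infty$ equals $1$ near $[-1,1]^n$. By interpolation again, $v$ has the same regularity as $u$. If $f\in C^1$ and $\nabla f=0$ on $K$, then $E\subset Z_{v,m}$.

Next we prescribe the values. Let $d_0=\lceil q'\rceil\le d'$, let $l\ge2$ be an integer, and put
$$\Gamma=\tfrac1{2l}\{0,\dots,l-1\}^{d_0}\subset\mathbb R^{d'},\qquad\varepsilon=l^{-d_0/q'}\le1/l,\qquad Y=\Big\{\sum_{j\ge1}\varepsilon^{j-1}\gamma_j:\gamma_j\in\Gamma\Big\}.$$
The set $Y$ is self-similar of dimension $q'$ and satisfies the open set condition. So it carries a $q'$-dimensional Frostman measure, and $\mathcal H^q([0,1]^m\times Y)>0$.

For $0<b<1$ put $M_j(b)=2^{a_j-a_{j-1}}$, where $a_j=\lfloor j\mu\log_2(1/b)\rfloor$. Then
$$M_j(b)\le2b^{-\mu},\qquad\tfrac12b^{-j\mu}\le M_1(b)\cdots M_j(b)\le b^{-j\mu}.$$
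In each example we shall have $r_j\ge b^j$. For every $y\in Y$, the set $K\cap f^{-1}(y)$ will contain a Cantor set with $M_j(b)$ digits at step $j$. By the mass distribution principle it has positive $\mathcal H^\mu$-measure. Hence $E$ will not be $(\mu,q)$-negligible.

### 5.2. Proof of Theorem 1.6(i)

Put $\beta_0=1+(\tau-\tau_*)_+/p$ if $q'<p$, and $\beta_0=1$ otherwise. Then
$$\mu_*=\min\{\tau',\,n'-(s-\beta_0)p\}-\beta_0q'.$$
Since $\mu<\mu_*$, there is $\beta>\beta_0\ge1$ such that
$$t_1:=\mu+\beta q'<\min\{\tau',\,n'-(s-\beta)p\}.$$

Take $l$ large, $\rho=\varepsilon^{1/\beta}$ and $r_j=\rho^j$. Since $t_1<n'$, we can choose $D_j$ together with a map $\pi:D_j\to\Gamma$ that takes each value $M_j(\rho)$ times. Then $N_j\le\rho^{-jt_1}$, so $\mathcal H^\tau(E)=0$.

Let $L_\alpha$ be the constant $\varepsilon^{j-1}\pi(\xi_j)$, so that $h_j=C\rho^{\beta j}$, and let $f=u$. Then $f\in C^1$, $\nabla f=0$ on $K$, and
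$$f\Big(\sum r_{j-1}\xi_j\Big)=\sum\varepsilon^{j-1}\pi(\xi_j). \tag{5.1}$$
The series in Lemma 5.1 converges geometrically for all exponents near $p$. Thus $v\in X^s_p$. ∎

### 5.3. Proof of Theorem 1.6(ii)

Here $\mu+q'=\tau_*'<n'$, so $d_0\le n'$. Let $\pi:\mathbb R^{n'}\to\mathbb R^{d_0}$ be the projection onto the first coordinates. Take $l$ large and $\rho=2\varepsilon$. We need $16\varepsilon$-separated sets $D_j$ that $\pi$ maps onto $\Gamma$, taking each value $M_j(\varepsilon)$ times.

Suppose first that $\mu<n'-d_0$, which is equivalent to $\lceil q\rceil-q<(s-1)p$. Colour $\Gamma$ by the residues of its indices modulo $32$. Points of the same colour are $16\varepsilon$-separated. For large $l$, we can assign to the $32^{d_0}$ colours disjoint groups of $M_j(\varepsilon)$ points from one $16\varepsilon$-separated subset of $[0,\frac12]^{n'-d_0}$. Let $D_j$ consist of the pairs formed by a point of $\Gamma$ and a point of the group of its colour.

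In the remaining case, $\mu=0$ and $q'<d_0=n'$. Then $D_j=\Gamma$ works for large $l$.

Fix $0<\eta<1$ with $\eta\tau_*'<p-1$, and put
$$\lambda_j=(j+1)^{-\eta},\qquad r_j=\varepsilon^j/\lambda_j,\qquad L_\alpha(x)=(\lambda_j-\lambda_{j-1})\,\pi(x-x_\alpha),\qquad f=\pi+u .$$
We may take $h_j=Cj^{-1-\eta}r_j$, so $f\in C^1$. On $Q_\alpha$, the partial sum of $f$ through generation $j$ is affine with differential $\lambda_j\pi$. Hence $\nabla f=0$ on $K$. Also (5.1) holds, because $\lambda_{j-1}r_{j-1}=\varepsilon^{j-1}$.

Finally, $N_j\le\varepsilon^{-j\tau_*'}$. So $\mathcal H^\tau(E)=0$ for $\tau>\tau_*$, and
$$\sum_jN_jr_j^{n'-sp}h_j^p=\sum_jN_jr_j^{\tau_*'}(h_j/r_j)^p\le C\sum_jj^{\eta\tau_*'-p}<\infty .$$
Thus $v\in\mathscr L^s_p$. ∎

For instance, there is a mapping $v\in C^1\cap W^2_2(\mathbb R^4,\mathbb R^2)$ such that $v(\{\nabla v=0\})$ contains a square. By Theorem 1.1, this is impossible if $\nabla^2v\in L_{2,1}$.

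### 5.4. Proof of Theorem 1.6(iii)

Use the construction with $m=0$, $q=d$ and $l=2$, so that $Y=[0,\frac12]^d$. Take $\rho$ small and $r_j=\rho^j$. Choose integers $1=j_1<j_2<\dots$ with $T_i=j_{i+1}-j_i\ge2^i$. If $p>1$, require also that $\sum_i2^{di}T_i^{1-p}<\infty$.

For $j=j_i$, let $D_j$ carry a map $\pi:D_j\to\Gamma$ taking each value $M_j(\rho)$ times. For other $j$, let $D_j$ have $M_j(\rho)$ points. This is possible because $\mu<n$. For $j_i\le j<j_{i+1}$ put
$$L_\alpha=2^{1-i}\pi(\xi_{j_i})/T_i .$$
Then $f=u$ is continuous, and it equals $\sum_i2^{1-i}\pi(\xi_{j_i})$ on $K$. For these $j$,
$$N_j\le2^{di}\rho^{-j\mu}\le Cj^d\rho^{-j\mu},$$
so $\dim_HK\le\mu$.

If $sp<n-\mu$, the series in Lemma 5.1 converges geometrically for all exponents near $p$. If $sp=n-\mu$ and $p>1$, it is at most $C\sum_i2^{di}T_i^{1-p}$. So $v$ lies in the required class.

The set $K$ is not $(\mu,d)$-negligible. But $K\setminus A_v$ is, by Lemma 3.1 and (2.4), since $\mathcal H^{\mu+d}(K)=0$. Hence $K\cap A_v$ is the required set. ∎

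## References

[Ad] D. R. Adams, A note on Choquet integrals with respect to Hausdorff capacity, *Lecture Notes in Math.* 1302 (1988), 115–124.

[Al1] G. Alberti, Rank one property for derivatives of functions with bounded variation, *Proc. Roy. Soc. Edinburgh A* 123 (1993), 239–274.

[Al2] G. Alberti, Generalized N-property and Sard theorem for Sobolev maps, *Rend. Lincei Mat. Appl.* 23 (2012), 477–491.

[AG] D. Azagra, M. García-Bravo, Some remarks about the Morse–Sard theorem and approximate differentiability, arXiv:1705.05624.

[BM] S. M. Bates, C. G. Moreira, De nouvelles perspectives sur le théorème de Morse–Sard, *C. R. Acad. Sci. Paris* 332 (2001), 13–17.

[BKK1] J. Bourgain, M. V. Korobkov, J. Kristensen, On the Morse–Sard property and level sets of Sobolev and BV functions, *Rev. Mat. Iberoam.* 29 (2013), 1–23.

[BKK2] J. Bourgain, M. V. Korobkov, J. Kristensen, On the Morse–Sard property and level sets of $W^{n,1}$ Sobolev functions on $\mathbb R^n$, *J. Reine Angew. Math.* 700 (2015), 93–112.

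[DCM] C. De Lellis, M.-Y. Chang, S. Mayboroda, Level sets of fractional Sobolev functions, arXiv:2607.03342.

[DP] L. De Pascale, The Morse–Sard theorem in Sobolev spaces, *Indiana Univ. Math. J.* 50 (2001), 1371–1386.

[Du] A. Ya. Dubovitskiĭ, Structure of level sets for differentiable mappings of an $n$-dimensional cube into a $k$-dimensional cube, *Izv. Akad. Nauk SSSR Ser. Mat.* 21 (1957), 371–408.

[Fe] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[FKR1] A. Ferone, M. V. Korobkov, A. Roviello, Morse–Sard theorem and Luzin $N$-property: a new synthesis result for Sobolev spaces, arXiv:1809.00423.

[FKR2] A. Ferone, M. V. Korobkov, A. Roviello, On some universal Morse–Sard type theorems, *J. Math. Pures Appl.* 139 (2020), 1–34.

[FKR3] A. Ferone, M. V. Korobkov, A. Roviello, On the Luzin $N$-property and the uncertainty principle for Sobolev mappings, *Anal. PDE* 12 (2019); arXiv:1706.04796.

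[HKK] P. Hajłasz, M. V. Korobkov, J. Kristensen, A bridge between Dubovitskiĭ–Federer theorems and the coarea formula, *J. Funct. Anal.* 272 (2017), 1265–1295.

[HZ] P. Hajłasz, S. Zimmerman, The Dubovitskiĭ–Sard theorem in Sobolev spaces, arXiv:1506.00025.

[KK1] M. V. Korobkov, J. Kristensen, On the Morse–Sard theorem for the sharp case of Sobolev mappings, *Indiana Univ. Math. J.* 63 (2014), 1703–1724.

[KK2] M. V. Korobkov, J. Kristensen, The trace theorem, the Luzin $N$- and Morse–Sard properties for the sharp case of Sobolev–Lorentz mappings, *J. Geom. Anal.* 28 (2018), 2834–2856.

[MM] J. Malý, O. Martio, Lusin's condition (N) and mappings of the class $W^{1,n}$, *J. Reine Angew. Math.* 458 (1995), 19–36.

[MSZ] J. Malý, D. Swanson, W. P. Ziemer, The co-area formula for Sobolev mappings, *Trans. Amer. Math. Soc.* 355 (2003), 477–492.

[Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

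[Mo] C. G. Moreira, Hausdorff measures and the Morse–Sard theorem, *Publ. Mat.* 45 (2001), 149–162.

[PZ] D. Pavlica, L. Zajíček, Morse–Sard theorem for d.c. functions and mappings on $\mathbb R^2$, *Indiana Univ. Math. J.* 55 (2006), 1195–1207.

[Po] S. P. Ponomarev, An example of an $ACTL^p$ homeomorphism that is not absolutely continuous in the sense of Banach, *Dokl. Akad. Nauk SSSR* 201 (1971), 1053–1054.

[Wh] H. Whitney, A function not constant on a connected set of critical points, *Duke Math. J.* 1 (1935), 514–517.

[Yo] Y. Yomdin, The geometry of critical and near-critical values of differentiable mappings, *Math. Ann.* 264 (1983), 495–515.

[Za] L. Zajíček, On the differentiation of convex functions in finite and infinite dimensional spaces, *Czechoslovak Math. J.* 29 (1979), 340–348.
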